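\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Uniqueness and Monotonicity of Traveling Fronts for Fractional
Reaction-Diffusion Equations with a Degenerate Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling fronts connecting $1$ to $0$ for the equation
$$
u_t=au_{xx}-b(-\Delta)^su+f(u),\qquad t>0,\ x\in\R,
$$
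where $a\ge0$, $b>0$ and $0<s<1$. For a degenerate monostable reaction with
$f(u)\asymp u^p$ near $0$, fronts are known to exist when $p>2$ and
$s\ge\frac{p}{2(p-1)}$, and their speeds fill a half-line $[c^*,+\infty)$.
Uniqueness was known only for fast decaying fronts, which occur for at most one
speed. We prove that for every Lipschitz $f$ and every speed $c\neq0$, a front is
strictly monotone and unique up to translation. No condition is imposed on the
decay of the front, or on the sign of $f'$ near $0$ and $1$. This settles the
uniqueness problem left open by Fuentealba and Quaas for $a=0$ and by Barrios,
Pichucho and Quaas for $a>0$. The main step shows, by a planar nodal domain
argument combined with sliding, that two fronts with the same speed cross at most
once.

We also answer two further questions of Barrios, Pichucho and Quaas. The minimal
speed is $\frac12$-H\"older continuous in $a\in[0,+\infty)$, and so converges to
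the purely fractional minimal speed as $a\to0$. At the threshold
$s=\frac{p}{2(p-1)}$, where the decay constant must be one of two roots of an
explicit equation, the front of minimal speed takes the smaller root and every
faster front takes the larger one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A population which disperses by long jumps, possibly together with Brownian
motion, can be modeled by
\begin{equation}\label{pde}
u_t=au_{xx}-b(-\Delta)^su+f(u),\qquad t>0,\ x\in\R,
\end{equation}
where $a\ge0$, $b>0$, $s\in(0,1)$ and $f(0)=f(1)=0$. An invasion at constant
speed corresponds to a traveling front $u=U(x-ct)$ with $0\le U\le1$,
$U(-\infty)=1$ and $U(+\infty)=0$.

For the local equation ($b=0$) the profile solves an ordinary differential
equation, and its monotonicity and uniqueness are obtained in the phase plane,
see Fife and McLeod \cite{FM}. For nonlocal equations the usual substitute is the
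sliding method \cite{BN}. It applies directly if $f$ is nonincreasing near both
$0$ and $1$. If $0$ is unstable, one needs precise information on the tails
first. Such information was obtained by Carr and Chmaj \cite{CC} for compactly
supported kernels with a Fisher-KPP reaction, and by Chen, Fu and Guo \cite{CFG}
for monostable lattice equations.

For \eqref{pde} with $a=0$, Gui and Zhao \cite{GZ} proved the existence and
uniqueness of bistable fronts (see also \cite{AK}, and \cite{CSi} for standing
layers). Mellet, Roquejoffre and Sire \cite{MRS} constructed ignition fronts for
$s>\frac12$. For Fisher-KPP reactions, Cabr\'e and Roquejoffre \cite{CR} showed
that no front exists and that level sets move exponentially fast.

Gui and Huan \cite{GH} found that monostable fronts do exist if the reaction is
sufficiently degenerate at $0$. For $a=0$ and a class of reactions modeled on
$f(u)=u^p(1-u)$, they proved that monotone fronts exist if and only if
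\begin{equation}\label{range}
p>2\quad{\rm and}\quad s\ge s(p):=\frac{p}{2(p-1)}.
\end{equation}
Fuentealba and Quaas \cite{FQ} showed that the speeds then form a half-line
$[c^*,+\infty)$. Recently Barrios, Pichucho and Quaas \cite{BPQ} obtained both
results for $a>0$. For $s>s(p)$ these two papers separate \emph{fast} fronts,
which decay like $x^{1-2s}$, from \emph{slow} fronts, which in the model case
decay like $x^{-1/(p-1)}$. Under the additional bound $f'(u)\le Cu^{p-1}$ near
$0$, they prove that a fast front is unique, and also that every front of speed
$c>c^*$ is slow. Thus their uniqueness theorem covers at most one speed.
Uniqueness for all speeds was asserted in the first version of \cite{FQ} and was
withdrawn in the revised version, see \cite[Section 1]{BPQ}.

The following questions are left open in these works.
\begin{enumerate}
\item[(Q1)] Are the slow fronts, and the fronts for $s=s(p)$, unique up to
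translation? See \cite[Remark 5.4(a)]{FQ} for $a=0$ and \cite[Section 9]{BPQ} for
$a>0$.
\item[(Q2)] Is every front monotone? See \cite[Remark 1.3]{BPQ}.
\item[(Q3)] Does $b^{-1/(2s)}c^*(a,b)$ converge to the minimal speed for
$(-\Delta)^s$ as $ba^{-s}\to+\infty$? See \cite[Section 9]{BPQ}.
\item[(Q4)] For $s=s(p)$, the limit of $x^{2s-1}U(x)$ solves an equation which in
general has two positive roots. Which root is it? See
\cite[Theorem 1.6(b)(iii)]{BPQ}.
\end{enumerate}

We answer all four questions. Our standing assumption is
\begin{enumerate}
\item[($H_1$)] $f$ is Lipschitz continuous on $[0,1]$ with constant $L>0$, and
$f(0)=f(1)=0$.
\end{enumerate}
Nothing more is needed for (Q1) and (Q2). For (Q3) we add ($H_2$) below, and for
(Q4) we work under ($H_3$) as well, as in \cite{BPQ}.
\begin{enumerate}
\item[($H_2$)] $f>0$ in $(0,1)$.
\item[($H_3$)] $f\in C^1([0,1])$, $f'(1)<0$, and $A_1u^p\le f(u)\le A_2u^p$ near
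$u=0$ for some $p>1$ and $A_1,A_2>0$.
\end{enumerate}
Section 2 explains the method and gives the precise statements.

\section{Formulation of the front problem and the main results}

Let $C_s$ be the constant for which the kernel $C_s|z|^{-1-2s}$ gives the symbol
$|\xi|^{2s}$, and put
$$
\nu(z)=bC_s|z|^{-1-2s},\qquad \nu_\eps(z)=bC_s(z^2+\eps^2)^{-\frac{1+2s}{2}}.
$$
We write
$$
\cJ_\eps u(x)=\int_\R\big(u(z)-u(x)\big)\nu_\eps(x-z)\dd z,\qquad
\cJ u=\lim_{\eps\to0}\cJ_\eps u=-b(-\Delta)^su,
$$
and $\cL_cu=au''+\cJ u+cu'$, the first term being absent if $a=0$.
A \emph{front of speed $c$} is a continuous function $U:\R\to[0,1]$ which
satisfies
\begin{equation}\label{tw}
\cL_cU+f(U)=0\quad{\rm in}\ \R
\end{equation}
in the sense of distributions, together with
\begin{equation}\label{bc}
U(-\infty)=1,\qquad U(+\infty)=0.
\end{equation}
Monotonicity is not part of the definition. The profiles in \cite{GH,FQ,BPQ} are
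the functions $U(-x)$.

We call $u$ \emph{regular} if $u\in C_b^{1,\beta}(\R)$ for some $\beta\in(0,1)$
with $1+\beta>2s$, and in addition $u\in C_b^2(\R)$ when $a>0$. Writing
$\cJ_\eps u$ with second differences shows that $\cJ_\eps u\to\cJ u$ uniformly on
$\R$ for regular $u$. If $u$ is bounded and has this smoothness only near a point
$x$, then $\cL_cu(x)$ is still defined, and
\begin{equation}\label{mp}
\cL_cu(x)\le0\quad\hbox{if $u$ attains its global maximum at $x$.}
\end{equation}

Let $p_t$ be the strictly positive probability density with Fourier transform
${\rm e}^{-t(a\xi^2+b|\xi|^{2s})}$. Set $\lambda=2L$ and
$$
g(u)=u+\frac{f(u)}{\lambda},\qquad
K_c(x)=\lambda\int_0^{+\infty}{\rm e}^{-\lambda t}p_t(x+ct)\dd t,\qquad
T_cu=K_c*g(u).
$$
Then $K_c$ is a strictly positive probability density, $g(0)=0$, $g(1)=1$, and
\begin{equation}\label{gmon}
g(u)-g(v)\ge\tfrac12(u-v),\qquad 0\le v\le u\le1.
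\end{equation}

\begin{lemma}\label{basic}
Assume ($H_1$) and let $c\in\R$.

(i) A measurable $U:\R\to[0,1]$ solves \eqref{tw} in distributions if and only if
$U=T_cU$ a.e. In that case $U$ has a regular representative, which solves
\eqref{tw} pointwise.

(ii) If $W:\R\to[0,1]$ is Lipschitz, then $Z=T_cW$ is regular and
$\lambda(Z-W)=\cL_cZ+f(W)$.

(iii) Every front satisfies $0<U<1$ and $U'(\pm\infty)=0$. A nonincreasing front
satisfies $U'<0$ in $\R$.
\end{lemma}

These facts are standard, and we verify them in the Appendix. For later reference
we restate in our notation the results of \cite{BPQ} that we use. They enter only
Theorem \ref{thm3} and Remark \ref{remclass}.

\medskip
\noindent{\bf Theorem A} \cite[Theorems 1.4 and 1.6(b), Remark 8.1]{BPQ}.
{\it Let $a>0$ and assume ($H_1$)--($H_3$).

(i) Monotone fronts exist if and only if \eqref{range} holds, and then their
speeds form a half-line $[c^*,+\infty)$ with $c^*>0$.

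(ii) Let $p>2$, $s=s(p)$ and $f(u)/u^p\to A>0$ as $u\to0^+$. For every monotone
front $U$ of speed $c$, the limit of $x^{2s-1}U(x)$ as $x\to+\infty$ exists and is
a positive root of
\begin{equation}\label{Q}
Q_c(\ell):=(p-1)A\ell^p-c\ell+\frac{bC_s}{2s(2s-1)}.
\end{equation}}

The difficulty in (Q1) is that a translation does not change the leading term of
an algebraic tail. Knowing that term therefore does not order two translated
fronts near $+\infty$. Since $f'$ may be positive there, the maximum principle is
not available on that side either. Our proof avoids the tails, and has three
steps.

{\bf Step 1.} We test \eqref{tw} with $U'$, and then with the derivative of the
running infimum of $U$. When $c>0$, the two results are compatible only if $U$ is
monotone.

{\bf Step 2.} We extend the difference of two fronts to the upper half-plane as
in Caffarelli and Silvestre \cite{CS}. If the difference changes sign twice, some
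nodal domain of the extension meets the boundary in a bounded set. Sliding on that
set gives a contradiction. The extension is used only to obtain an inequality for
the kernel $\nu$, so the local terms $aU''+cU'$ cause no difficulty.

{\bf Step 3.} By Step 2, one of two fronts with the same speed is at least as
steep as the other at every level. Both have the same value of $\int_\R(U')^2$,
so they are translates.

Planar nodal domains were used to bound the sign changes of fractional
eigenfunctions by Ba\~nuelos and Kulczycki \cite{BK} and by Frank and Lenzmann
\cite{FL}. There the nodal domains are controlled by Courant's variational
argument. Our operator is not self-adjoint, and sliding takes the place of that
argument.

We can now state the results.

\begin{thm}\label{thm1}
Assume ($H_1$), and let $a\ge0$, $b>0$, $s\in(0,1)$ and $c\ne0$.

{\bf (I)} Every front $U$ of speed $c$ satisfies $U'<0$ in $\R$.

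{\bf (II)} If $U$ and $V$ are fronts of speed $c$, then $V=U(\cdot-x_0)$ for some
$x_0\in\R$.
\end{thm}

\begin{remark}
By Lemma \ref{energy} below, the speed of a front has the sign of $\int_0^1f$.
The condition $c\neq0$ is therefore automatic under ($H_2$), and Theorem
\ref{thm1} answers (Q1) and (Q2) for all speeds, including the case $s=s(p)$. It
also covers ignition, bistable and multistable reactions with $\int_0^1f\ne0$,
however degenerate or oscillatory they are near $0$ and $1$.
\end{remark}

\begin{thm}\label{thm2}
Assume ($H_1$) and ($H_2$), and fix $s\in(0,1)$. Suppose that a front exists for
some $a\ge0$, $b>0$ and $c\in\R$. Then for all $a\ge0$ and $b>0$ the speeds of
fronts form a half-line $[c^*(a,b),+\infty)$ with $c^*(a,b)>0$, and
\begin{equation}\label{holder}
|c^*(a,b)-c^*(\tilde a,b)|\le\sqrt{8L\,|a-\tilde a|},\qquad a,\tilde a\ge0.
\end{equation}
In particular,
\begin{equation}\label{limit}
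\big|b^{-\frac1{2s}}c^*(a,b)-c^*(0,1)\big|
\le\sqrt{8L}\;a^{\frac12}b^{-\frac1{2s}},
\end{equation}
and the right-hand side tends to zero as $ba^{-s}\to+\infty$.
\end{thm}

\begin{remark}\label{remclass}
The new assertions in Theorem \ref{thm2} are \eqref{holder} and \eqref{limit},
which answer (Q3). For power type reactions the half-line structure is due to
\cite{FQ,BPQ}. Together with Theorem A(i), Theorems \ref{thm1} and \ref{thm2}
classify the fronts under ($H_1$)--($H_3$) for every $a\ge0$. If \eqref{range}
holds and $c\ge c^*(a,b)$, there is exactly one front up to translation. In all
other cases there is none.
\end{remark}

The function $Q_c$ in \eqref{Q} is strictly convex, so it has at most two positive
roots. For $c\ge c^*$ we denote them by $\ell_-(c)\le\ell_+(c)$.

\begin{thm}\label{thm3}
Let $a>0$ and assume ($H_1$)--($H_3$), with $p>2$, $s=s(p)$ and
$f(u)/u^p\to A>0$ as $u\to0^+$. The front $U_c$ of speed $c$ satisfies
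$$
\lim_{x\to+\infty}x^{2s-1}U_c(x)=
\begin{cases}
\ell_-(c^*),& c=c^*,\\
\ell_+(c),& c>c^*.
\end{cases}
$$
\end{thm}

In terms of the population model, Theorem \ref{thm1} says that the speed of a
steady invasion determines its whole density profile, and that long jumps cannot
sustain a secondary peak ahead of the front. Theorem \ref{thm3} answers (Q4): at
the threshold all fronts have the same decay exponent, and the slowest invasion is
distinguished by its decay constant.

Section 3 establishes the energy relations and the one-crossing property. Section
4 deduces Theorem \ref{thm1} from them, and proves Theorems \ref{thm2} and
\ref{thm3} by constructing super-solutions.

\section{Energy relations and sign changes of fronts}

Only ($H_1$) is assumed in this section. The first identity is well known for
monotone bistable fronts, see \cite{GZ}. We need it without monotonicity and
without any rate of convergence at infinity.

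\begin{lemma}\label{energy}
If $U$ is a front of speed $c\neq0$, then $U'\in L^2(\R)$ and
\begin{equation}\label{id}
c\int_\R(U')^2\dd x=\int_0^1f(u)\dd u.
\end{equation}
If a front of speed $0$ exists, then $\int_0^1f=0$.
\end{lemma}
\begin{proof}
For $R>1$ let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on
$[-R,R]$, supported in $[-2R,2R]$, and with $|\chi'|\le2/R$. Put
$$
q(x,z)=\tfrac12\big(U(x)-U(z)\big)^2,\qquad e(x)=\int_\R q(x,z)\nu(x-z)\dd z.
$$
Since $q(x,z)\le C\min\{1,|x-z|^2\}$, the function $e$ is bounded. By \eqref{bc}
and dominated convergence, $e(\pm\infty)=0$.

We have $U'(x)(U(z)-U(x))=-\partial_xq(x,z)$. Integrate by parts in $x$, and use
that $q$ is symmetric and $\nu_\eps'$ is odd. This gives
\begin{align*}
\int_\R\chi U'\cJ_\eps U\dd x
=\iint_{\R^2}q(x,z)\Big[&\chi'(x)\nu_\eps(x-z)\\
&+\tfrac12\big(\chi(x)-\chi(z)\big)\nu_\eps'(x-z)\Big]\dd x\dd z.
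\end{align*}
The bracket vanishes unless $x$ or $z$ lies in $[-2R,2R]$. Its absolute value is
at most $5\nu(x-z)/R$, because $\nu_\eps\le\nu$ and $|z\nu_\eps'(z)|\le3\nu(z)$.
Letting $\eps\to0$, we obtain
$$
\Big|\int_\R\chi U'\cJ U\dd x\Big|\le\frac{10}{R}\int_{-2R}^{2R}e(x)\dd x\to0,
\qquad{\rm as}\ R\to+\infty.
$$
Let $F(u)=\int_0^uf$. By \eqref{bc} and $U'(\pm\infty)=0$,
$$
\int_\R\chi U'\big(aU''+f(U)\big)\dd x
=-\int_\R\chi'\Big(\frac a2(U')^2+F(U)\Big)\dd x\to-F(1).
$$
Multiplying \eqref{tw} by $\chi U'$ and integrating therefore gives
$c\int_\R\chi(U')^2\dd x\to F(1)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{record}
Let $U$ be a front of speed $c$, and define
$$
\underline U(x)=\inf_{t\ge0}U(x-t),\qquad E=\{x\in\R:\ U(x)=\underline U(x)\}.
$$
Then $U'\le0$ on $E$, and
\begin{equation}\label{ineq}
\int_0^1f(u)\dd u\le c\int_E(U')^2\dd x.
\end{equation}
\end{lemma}
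\begin{proof}
The sign of $U'$ on $E$ is clear from the definition. The function $\underline U$
is Lipschitz and nonincreasing, satisfies \eqref{bc}, and is locally constant
outside the closed set $E$. Hence $\underline U'=U'{\bf 1}_E$ a.e., and
$\underline U'\in L^1(\R)$. Since $f(U)=f(\underline U)$ on $E$, multiplying
\eqref{tw} by $\underline U'$ and integrating yields
\begin{equation}\label{three}
\int_0^1f(u)\dd u=c\int_E(U')^2\dd x+\int_\R\underline U'\,\cJ U\dd x
+a\int_EU'U''\dd x.
\end{equation}
We show that the last two terms are nonpositive.

We have $U\ge\underline U$ in $\R$ with equality on $E$, so
$\cJ_\eps U\ge\cJ_\eps\underline U$ on $E$. By Fubini's theorem,
$$
\cJ_\eps\underline U(x)=\int_\R k_\eps(z-x)\underline U'(z)\dd z,\qquad
k_\eps(z)={\rm sgn}(z)\int_{|z|}^{+\infty}\nu_\eps(t)\dd t.
$$
The function $k_\eps$ is bounded and odd. As $\underline U'\le0$, it follows that
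$$
\int_\R\underline U'\,\cJ_\eps U\dd x
\le\iint_{\R^2}k_\eps(z-x)\underline U'(x)\underline U'(z)\dd x\dd z=0.
$$
Letting $\eps\to0$ shows that the second term on the right of \eqref{three} is
nonpositive.

Now let $a>0$. For every $u\in(0,1)$ the first point at which $U=u$ belongs to
$E$. Since $0<U<1$, the set $E$ is unbounded above and below. If $(\alpha,\beta)$
is a component of $\R\setminus E$, then $U\ge U(\alpha)$ on $(-\infty,\beta)$, so
$U'(\alpha)=0$ and $\int_\alpha^\beta U'U''=\frac12U'(\beta)^2\ge0$. Thus, for
$x_1<x_2$ in $E$,
$$
\int_{E\cap[x_1,x_2]}U'U''\dd x\le\int_{x_1}^{x_2}U'U''\dd x\le\tfrac12U'(x_2)^2.
$$
Letting $x_1\to-\infty$ and $x_2\to+\infty$ gives $\int_EU'U''\le0$.
\end{proof}

We say that a function $w$ \emph{changes sign twice} if there are $x_1<x_2<x_3$
with $w(x_1)w(x_2)<0$ and $w(x_2)w(x_3)<0$. The next lemma concerns only the
kernel $\nu$; the function $w$ need not solve any equation.

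\begin{lemma}\label{nodal}
Let $w\in C(\R)$ with $w(\pm\infty)=0$, and suppose that $w$ changes sign twice.
Then there are $\sigma\in\{-1,1\}$ and a nonempty bounded open set $I\subset\R$
such that $\sigma w>0$ in $I$, $w=0$ on $\partial I$, and
\begin{equation}\label{outside}
\sigma\int_{\R\setminus I}w(z)\nu(x-z)\dd z\le0\qquad\hbox{for all }x\in I.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathbb H=\R\times[0,+\infty)$. For $v\in C(\R)$ with $v(\pm\infty)=0$, put
$Pv(x,0)=v(x)$ and
$$
Pv(x,y)=d_s\int_\R\frac{y^{2s}\,v(z)}{\big((x-z)^2+y^2\big)^{\frac{1+2s}2}}\dd z,
\qquad y>0,
$$
where $d_s$ makes the kernel a probability density. The function $Pv$ is
continuous on $\mathbb H$ and tends to zero as $|(x,y)|\to\infty$. By \cite{CS},
or by differentiating the kernel, it solves
\begin{equation}\label{ext}
\Big(\partial_x^2+\partial_y^2+\frac{1-2s}{y}\,\partial_y\Big)Pv=0,\qquad y>0.
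\end{equation}

A \emph{nodal domain} is a connected component $\Omega$ of $\{Pw\ne0\}$ in
$\mathbb H$. It is relatively open and path connected, $Pw$ has one sign in it,
and $Pw=0$ on its boundary relative to $\mathbb H$. Its \emph{trace} is the open
set $\{x:(x,0)\in\Omega\}$.

We first find a nodal domain with nonempty bounded trace. If $p_1<q_1<p_2<q_2$,
then by the Jordan curve theorem every path in $\mathbb H$ from $(p_1,0)$ to
$(p_2,0)$ meets every path in $\mathbb H$ from $(q_1,0)$ to $(q_2,0)$. So the
traces of two different nodal domains cannot interlace in this way. Let
$x_1<x_2<x_3$ be points at which $w$ has alternating signs, and let $\Omega_i$ be
the nodal domain containing $(x_i,0)$. Then $\Omega_2$ differs from $\Omega_1$ and
$\Omega_3$. If $\Omega_1=\Omega_3$, the trace of $\Omega_2$ lies in $(x_1,x_3)$.
Otherwise the three domains are distinct. At most one of their traces is unbounded
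above, since two such traces would interlace. Likewise at most one is unbounded
below. Hence one of the three is bounded.

Fix a nodal domain $\Omega$ with nonempty bounded trace $I$, and let $\sigma$ be
the sign of $Pw$ in $\Omega$. Replacing $w$ by $\sigma w$, we may assume
$\sigma=1$. Then $w>0$ in $I$ and $w=0$ on $\partial I$. Hence $w_1=w{\bf 1}_I$
and $w_2=w-w_1$ are continuous and vanish at $\pm\infty$, and $w_1\ge0$.

Consider $Pw_2=Pw-Pw_1\le Pw$. It is nonpositive on the relative boundary of
$\Omega$, and it is zero on $I\times\{0\}$. So it is nonpositive on the whole
boundary of the open set $\Omega\cap\{y>0\}$, and it tends to zero at infinity.
The strong maximum principle for \eqref{ext} excludes a positive maximum, so
$Pw_2\le0$ in $\Omega$.

For $x\in I$ and small $y>0$ we have $(x,y)\in\Omega$, and therefore
$$
\int_{\R\setminus I}\frac{w(z)}{\big((x-z)^2+y^2\big)^{\frac{1+2s}2}}\dd z\le0.
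$$
Since $x$ is at positive distance from $\R\setminus I$, we may let $y\to0$, and
\eqref{outside} follows.
\end{proof}

\begin{prop}\label{cross}
Let $U$ and $V$ be fronts with the same speed $c$, and let $U$ be strictly
decreasing. Then $V-U$ does not change sign twice.
\end{prop}
\begin{proof}
Suppose that it does, and take $\sigma$ and $I$ from Lemma \ref{nodal} with
$w=V-U$. For $t\ge0$ set
$$
h_t(x)=\sigma\big(U(x-\sigma t)-V(x)\big).
$$
For each $x$ this is strictly increasing in $t$, and $h_0=-\sigma w<0$ in $I$.
Since $\overline I$ is compact and $0<V<1$, we have $h_t>0$ on $\overline I$ for
large $t$. Hence there are $t>0$ and $x_0\in\overline I$ such that
$$
h_t\ge0\ \ {\rm on}\ \overline I,\qquad h_t(x_0)=0.
$$
On $\partial I$ we have $h_t>h_0=0$, so $x_0\in I$. Thus $h_t'(x_0)=0$, and
$h_t''(x_0)\ge0$ if $a>0$. Discarding the nonnegative contribution of $I$ and
using \eqref{outside}, we get
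$$
\cJ h_t(x_0)\ge\int_{\R\setminus I}h_t(z)\nu(x_0-z)\dd z
>\int_{\R\setminus I}h_0(z)\nu(x_0-z)\dd z\ge0.
$$
Therefore $\cL_ch_t(x_0)>0$. But $U(x_0-\sigma t)=V(x_0)$, so \eqref{tw} gives
$$
\cL_ch_t(x_0)=\sigma\big(f(V(x_0))-f(U(x_0-\sigma t))\big)=0,
$$
a contradiction.
\end{proof}

\section{Uniqueness, minimal speed and spatial decay of fronts}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $U$ is a front of speed $c$, then $1-U(-x)$ is a front of speed $-c$ for the
reaction $-f(1-u)$, which also satisfies ($H_1$). So we may assume $c>0$.

(I) By \eqref{id} and \eqref{ineq},
$$
\int_\R(U')^2\dd x\le\int_E(U')^2\dd x<+\infty.
$$
Hence $U'=0$ on the open set $\R\setminus E$. Since $U'\le0$ on $E$, the front is
nonincreasing, and Lemma \ref{basic}(iii) gives $U'<0$.

(II) By (I), the inverse functions $X=U^{-1}$ and $Y=V^{-1}$ are of class $C^1$ on
$(0,1)$, with $X'<0$ and $Y'<0$. Let $t\in\R$. At the point $x=Y(u)$, the number
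$$
V(x)-U(x-t)=U(X(u))-U(Y(u)-t)
$$
has the sign of $Y(u)-X(u)-t$. By Proposition \ref{cross}, applied to
$U(\cdot-t)$ and $V$, the function $Y-X-t$ does not change sign twice, whatever
$t$ is.

A function which is not monotone has three points at which the middle value is
strictly above, or strictly below, both of the other two. Hence $Y-X$ is monotone.
Exchanging $U$ and $V$ if necessary, we have $|X'|\le|Y'|$ on $(0,1)$. On the
other hand, \eqref{id} gives
$$
\int_0^1\frac{\dd u}{|X'(u)|}=\int_\R(U')^2\dd x=\frac1c\int_0^1f(u)\dd u
=\int_\R(V')^2\dd x=\int_0^1\frac{\dd u}{|Y'(u)|}.
$$
Therefore $X'=Y'$. So $Y-X$ is a constant $x_0$, and $V=U(\cdot-x_0)$.
\end{proof}

From now on ($H_2$) is also assumed. A \emph{super-solution of speed $c$} is a
Lipschitz function $W:\R\to[0,1]$ which satisfies \eqref{bc} and has the following
property. For every $x\in\R$ there is a bounded continuous function $\psi$, of
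class $C^2$ near $x$, such that
\begin{equation}\label{super}
\psi\ge W\ {\rm in}\ \R,\qquad\psi(x)=W(x),\qquad\cL_c\psi(x)+f(\psi(x))\le0.
\end{equation}
Results of the next type are well known, and the iteration in the proof is that of
Weinberger \cite{W}. We give the proof in order to cover all $a\ge0$ under
($H_1$) and ($H_2$) alone.

\begin{lemma}\label{exist}
If there is a super-solution of speed $c$, then there is a front of speed $c$.
\end{lemma}
\begin{proof}
Let $W$ be a super-solution and $Z=T_cW$. Then $Z-W$ tends to zero at
$\pm\infty$. Suppose that it has a positive maximum at $x$, and take $\psi$ as in
\eqref{super}. Then $Z-\psi$ also attains its maximum at $x$. By Lemma
\ref{basic}(ii) and \eqref{mp},
$$
0<\lambda(Z-W)(x)=\cL_cZ(x)+f(W(x))\le\cL_c\psi(x)+f(\psi(x))\le0,
$$
which is impossible. Thus $T_cW\le W$.

The map $T_c$ preserves order and commutes with translations. Translate $W$ so
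that $W\ge\frac12$ on $(-\infty,0]$. For $0<\delta<\frac12$ define
$$
\phi_0=\delta{\bf 1}_{(-\infty,0]},\qquad\phi_{n+1}=\max\{\phi_0,T_c\phi_n\}.
$$
By induction, each $\phi_n$ is nonincreasing and $\phi_n\le\phi_{n+1}\le W$. The
limit $\Phi_\delta$ is nonincreasing and satisfies
$\Phi_\delta=\max\{\phi_0,T_c\Phi_\delta\}$. In particular,
$$
0\le\Phi_\delta-T_c\Phi_\delta\le\delta,\qquad\Phi_\delta(+\infty)=0.
$$
The number $m=\Phi_\delta(-\infty)$ satisfies $m\ge\delta$ and $m\ge g(m)$, so
$m=1$ by ($H_2$).

Translate $\Phi_\delta$ so that it is at least $\frac12$ for $x<0$ and at most
$\frac12$ for $x>0$. By Helly's theorem, along a sequence $\delta\to0$ these
functions converge pointwise to a nonincreasing function $U$ with $U=T_cU$. Then
$U$ is continuous, $U(0)=\frac12$, and $U(\pm\infty)$ are fixed points of $g$. By
($H_2$) and Lemma \ref{basic}(i), $U$ is a front.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
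Let $U$ be a front of speed $c$ for the coefficients $(a,b)$. Then $c>0$ by Lemma
\ref{energy}, and $U'<0$ by Theorem \ref{thm1}. For $\delta>0$ put
$$
\rho(z)=\frac1{2\delta}{\rm e}^{-|z|/\delta},\qquad W=\rho*U.
$$
The function $W$ belongs to $C_b^2(\R)$, satisfies \eqref{bc}, and solves
$\cL_cW=-\rho*f(U)$. Since $|\rho'|=\rho/\delta$ and $U'<0$,
$$
|W'|=-W'=\rho*|U'|,\qquad|W''|\le\frac1\delta|W'|.
$$
Moreover $\int_{|z|}^{+\infty}\rho=\delta\rho(z)$, so Fubini's theorem gives
$$
\int_\R\rho(z)\,|U(x-z)-U(x)|\dd z=\delta\,(\rho*|U'|)(x)=\delta|W'(x)|.
$$
Consequently $|f(W)-f(U)|$ and $|\rho*f(U)-f(U)|$ are both at most $L\delta|W'|$.
For any $\tilde a\ge0$ and $\tilde c\in\R$ we obtain
$$
\tilde aW''+\cJ W+\tilde cW'+f(W)
\le\Big(\frac{|\tilde a-a|}{\delta}+2L\delta+c-\tilde c\Big)|W'|.
$$
By Lemma \ref{exist} with $\psi=W$, there is a front of speed $\tilde c$ for the
coefficients $(\tilde a,b)$ whenever
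\begin{equation}\label{transfer}
\tilde c\ge c+\frac{|\tilde a-a|}{\delta}+2L\delta\quad\hbox{for some }\delta>0.
\end{equation}

The function $U(b^{1/(2s)}x)$ is a front of speed $b^{-1/(2s)}c$ for the
coefficients $(ab^{-1/s},1)$, and this scaling is reversible. Together with
\eqref{transfer}, it shows that fronts exist for all $(a,b)$. Let $c^*(a,b)\ge0$
be the infimum of their speeds. Then
\begin{equation}\label{scale}
c^*(a,b)=b^{\frac1{2s}}c^*(ab^{-\frac1s},1).
\end{equation}
By \eqref{transfer} with $\tilde a=a$, every speed larger than $c^*(a,b)$ occurs.

Take fronts $U_n$ with $U_n(0)=\frac12$ and with speeds decreasing to $c^*(a,b)$.
By Helly's theorem, a subsequence converges pointwise to a nonincreasing
distributional solution of \eqref{tw} with $c=c^*(a,b)$. By Lemma \ref{basic}(i)
this solution is continuous and is a fixed point of $T_c$. It equals $\frac12$ at
$0$, so it is a front, as in Lemma \ref{exist}. Thus the infimum is attained, and
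$c^*(a,b)>0$.

Finally, for $\tilde a\ne a$, choose $c=c^*(a,b)$ and
$\delta=\sqrt{|\tilde a-a|/(2L)}$ in \eqref{transfer}. This gives
$c^*(\tilde a,b)\le c^*(a,b)+\sqrt{8L|\tilde a-a|}$. Exchanging $a$ and
$\tilde a$ proves \eqref{holder}, and \eqref{limit} follows from \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\gamma=2s-1=\frac1{p-1}$, so that $\gamma p=\gamma+1=2s$. Fix
$\theta\in(0,1)$ such that $f'\le-\theta$ on $[1-\theta,1]$. All fronts are
monotone by Theorem \ref{thm1}, so Theorem A(ii) applies to them. Write
$U_*=U_{c^*}$ and $\ell_*=\lim_{x\to+\infty}x^\gamma U_*(x)$.

\medskip
{\bf Case I.} $c>c^*$. Since $Q_c(\ell_*)=-(c-c^*)\ell_*<0$, we have
$\ell_-(c)<\ell_*$. Suppose that $x^\gamma U_c(x)\to\ell_-(c)$, and set
$h_t=U_*(\cdot-t)-U_c$ for $t\in\R$. Then $h_t$ is increasing in $t$,
$h_t(\pm\infty)=0$, and each $h_t$ is positive near $+\infty$. Moreover,
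\begin{equation}\label{strict}
\cL_ch_t=(c-c^*)U_*'(\cdot-t)+f(U_c)-f(U_*(\cdot-t))<f(U_c)-f(U_*(\cdot-t)).
\end{equation}

Given $t_1\in\R$, choose $M>0$ so large that $h_{t_1}>0$ on $[M,+\infty)$ and
$U_*(-M-t_1)\ge1-\theta$. We claim that for all $t\ge t_1$,
\begin{equation}\label{claim}
h_t\ge0\ {\rm on}\ [-M,M]\quad\Longrightarrow\quad h_t\ge0\ {\rm in}\ \R.
\end{equation}
If not, $h_t$ has a negative global minimum at some $x<-M$. There
$1-\theta\le U_*(x-t)<U_c(x)$, so $\cL_ch_t(x)<0$ by \eqref{strict}. This
contradicts \eqref{mp}.

By \eqref{claim} with $t_1=0$, we have $h_t\ge0$ in $\R$ for large $t$. This fails
for $t\ll-1$. Let $t_0$ be the least $t$ for which $h_t\ge0$ in $\R$. At a zero of
$h_{t_0}$, \eqref{strict} would again contradict \eqref{mp}, so $h_{t_0}>0$. Now
take $t_1=t_0-1$ and the corresponding $M$. For $t$ slightly less than $t_0$ we
still have $h_t>0$ on $[-M,M]$, and hence $h_t\ge0$ in $\R$ by \eqref{claim}. This
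contradicts the choice of $t_0$. Therefore $x^\gamma U_c(x)\to\ell_+(c)$.

\medskip
{\bf Case II.} $c=c^*$. Suppose that $\ell_*=\ell_+(c^*)>\ell_-(c^*)$. We shall
construct a super-solution with speed less than $c^*$. Fix
$\ell\in(\ell_-(c^*),\ell_*)$, and then $c_0\in(0,c^*)$ with $Q_{c_0}(\ell)<0$.
We use a power barrier of the kind introduced in \cite{MRS}:
$$
B(x)=1\ \ {\rm for}\ x\le0,\qquad B(x)=\min\{1,\ell x^{-\gamma}\}\ \ {\rm for}\ x>0.
$$
For large $x$,
$$
x^{2s}\cJ B(x)=bC_s\,{\rm P.V.}\!\int_\R\frac{B(xz)-B(x)}{|z-1|^{1+2s}}\dd z.
$$
The interval $|z-1|<\frac12$ contributes $O(x^{-\gamma})$. On its complement
$B(xz)-B(x)\to{\bf 1}_{\{z\le0\}}$ boundedly. Hence $x^{2s}\cJ B(x)\to bC_s/(2s)$.
Since $B''(x)=o(x^{-2s})$, we get
$$
\lim_{x\to+\infty}x^{2s}\big(\cL_{c_0}B+f(B)\big)(x)
=\frac{bC_s}{2s}-c_0\gamma\ell+A\ell^p=\gamma Q_{c_0}(\ell)<0.
$$
As $B'\le0$, there is $R>0$ with $B(R)<1$ such that
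\begin{equation}\label{barrier}
\cL_{\tilde c}B+f(B)\le0\quad{\rm on}\ [R,+\infty),\quad
\hbox{for all }\tilde c\ge c_0.
\end{equation}

Choose $t>0$ with $U_*(t)\le\frac12B(R)$, and put $B_t=B(\cdot-t)$. Since
$\ell<\ell_*$, there is $M>0$ such that $U_*>B_t$ on $[M,+\infty)$ and
$U_*(-M)\ge1-\theta$. Let
$$
\mu=\min_{|x|\le M}\int_{M+1}^{+\infty}\big(U_*(z)-B_t(z)\big)\nu(x-z)\dd z>0.
$$
Choose $\eta>0$, and then $\tilde c\in(c_0,c^*)$, such that
\begin{equation}\label{choice}
\eta<\tfrac12B(R),\qquad L\eta\le\tfrac\mu2,\qquad
(c^*-\tilde c)\|U_*'\|_\infty\le\min\big\{\theta\eta,\tfrac\mu2\big\}.
\end{equation}
The function $W=\min\{U_*+\eta,B_t\}$ is Lipschitz, takes values in $[0,1]$ and
satisfies \eqref{bc}. We verify \eqref{super} with speed $\tilde c$ at every point
$x$.

Suppose first that $W(x)=B_t(x)$. On $(t,t+R)$ we have $U_*+\eta<B(R)\le B_t$, so
either $x\le t$ or $x\ge t+R$. If $x\le t$, take $\psi\equiv1$. If $x\ge t+R$,
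take $\psi=B_t$ and use \eqref{barrier}.

Suppose next that $W(x)=U_*(x)+\eta<B_t(x)$. Then $x<M$ and $W=U_*+\eta$ near $x$,
and we take $\psi=W$. The function $D=W-U_*-\eta$ is nonpositive, vanishes near
$x$, and is at most $B_t-U_*$ on $[M+1,+\infty)$. Thus $\cJ D(x)\le0$, and
$\cJ D(x)\le-\mu$ if $|x|\le M$. By the equation for $U_*$, at the point $x$ we
have
$$
\cL_{\tilde c}W+f(W)\le(c^*-\tilde c)\|U_*'\|_\infty
+\big[f(U_*+\eta)-f(U_*)+\cJ D\big].
$$
The bracket is at most $-\theta\eta$ if $x\le-M$, and at most
$L\eta-\mu\le-\frac\mu2$ if $|x|\le M$. By \eqref{choice}, the right-hand side is
nonpositive in both cases.

Thus $W$ is a super-solution of speed $\tilde c<c^*$. Lemma \ref{exist} gives a
front with this speed, which contradicts the minimality of $c^*$. Hence
$\ell_*=\ell_-(c^*)$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
The operator $\cL_c$ generates the semigroup $u\mapsto(p_t*u)(\cdot+ct)$, and
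convolution with $K_c/\lambda$ is its resolvent. Thus, for $u\in C_b^\infty(\R)$,
$$
K_c*\big((\lambda-\cL_c)u\big)=(\lambda-\cL_c)(K_c*u)=\lambda u.
$$
By mollification, for $u,h\in L^\infty(\R)$ the equation
$(\lambda-\cL_c)u=\lambda h$ holds in distributions if and only if $u=K_c*h$ a.e.
Taking $h=g(U)$ gives the equivalence in (i), and taking $h=g(W)$ gives the
equation in (ii).

The symbol of $\lambda-\cL_c$ is $m(\xi)=\lambda+a\xi^2+b|\xi|^{2s}-{\rm i}c\xi$.
Put $r=2$ if $a>0$, and $r=2s$ if $a=0$. For $\xi\ne0$ we have
$|m(\xi)|\ge C^{-1}|\xi|^r$ and $|m^{(k)}(\xi)|\le C_k|m(\xi)||\xi|^{-k}$. Hence
$|(1/m)^{(k)}(\xi)|\le C_k'|\xi|^{-r-k}$ for all $k\ge0$. It follows that the
Littlewood--Paley blocks of $u=K_c*h$ satisfy
$$
\|\Delta_ju\|_\infty\le C2^{-jr}\|\Delta_jh\|_\infty,\qquad j\ge0,
$$
see \cite[Chapter 2]{BCD}. In terms of the H\"older--Zygmund spaces
$\mathcal C^\alpha$, a bounded $h$ gives $u\in\mathcal C^r$, and
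$h\in\mathcal C^\alpha$ with $\alpha>0$ gives $u\in\mathcal C^{\alpha+r}$.
Composition with the Lipschitz function $g$ preserves $\mathcal C^\alpha$ for
$0<\alpha<1$. After finitely many steps we obtain $U\in\mathcal C^{\alpha+r}$ for
every $\alpha\in(0,1)$, so $U$ is regular. The same conclusion holds for
$Z=K_c*g(W)$. This proves (i) and (ii).

If $U$ is a front, then $U=K_c*g(U)$ and $K_c>0$ give $0<U<1$. Since $U'$ is
uniformly continuous and $U$ has limits at $\pm\infty$, we have $U'(\pm\infty)=0$.
If $U$ is nonincreasing, \eqref{gmon} gives
$$
U(\cdot-t)-U\ge\tfrac12K_c*\big(U(\cdot-t)-U\big),\qquad t>0.
$$
Dividing by $t$ and letting $t\to0$, we obtain $-U'\ge\frac12K_c*(-U')>0$.
\end{proof}

\end{document}
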